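\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\Kl{\mathrm{Kl}}
\def\KK{\mathcal{K}}
\def\Sw{\mathrm{Sw}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\PSU{\mathrm{PSU}}
\def\PSp{\mathrm{PSp}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Sym{\mathrm{Sym}}
\def\tr{\mathrm{tr}}
\def\g{\mathfrak{g}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}

\title{Monodromy of the Kloosterman sheaves modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the geometric monodromy group of the reduction modulo $\ell$ of the Kloosterman sheaf of rank $n$ in characteristic $p$, for all $n$, $p$ and $\ell\neq p$. For $\ell\nmid n$ it is the expected group of Lie type, apart from four families and six isolated cases. One of these is the Janko group $J_1$.
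\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the finite groups which govern Kloosterman sums modulo a prime. Let $p\neq\ell$ be primes, $n\geq2$, and $\psi$ a nontrivial additive character of $\F_p$. For a finite field $K$ of characteristic $p$ and $a\in K^\times$, set
$$\Kl_n(a;K)=\sum_{x_1\cdots x_n=a}\psi\big(\mathrm{Tr}_{K/\F_p}(x_1+\dots+x_n)\big).$$
Up to the sign $(-1)^{n-1}$, these sums are the Frobenius traces of Deligne's sheaf $\KK_n$, a lisse sheaf of free $\Z_\ell[\zeta_p]$-modules of rank $n$ on $\Gm$ (see \cite{SGA,GKM}).

The Zariski closure of its geometric monodromy group was computed by Katz \cite[11.1]{GKM}. It is $\Sp_n$ for $n$ even and $\SL_n$ for $np$ odd. For $p=2$ and $n$ odd it is $\mathrm{SO}_n$, except that it is $G_2$ for $n=7$. In the same book Katz asked whether the group itself, and not only its closure, is as large as possible. A theorem of Gabber \cite[ch.~12]{GKM} gives a positive answer for the split primes $\ell$ beyond an ineffective bound depending on $n$ and $p$. The general results of Nori \cite{NORI} and Larsen \cite{LARSEN} depend on $p$ in a similar way, and the theorem of Hall \cite{HALL} applies only for $n=2$. The strongest result known to us is due to Perret-Gentil \cite{PG}. He proved that the answer is positive when $p$ is odd and prime to $n$, the degree of $\F_\ell(\zeta_p)$ is prime to $n$, and $\ell$ is large enough in terms of $n$ alone (with $\ell\equiv1 \bmod 4$ in some cases).

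Here we remove all these conditions. Let $V=V_n$ be the representation of $\pi=\pi_1(\Gm\otimes\overline{\F}_p)$ over $\overline{\F}_\ell$ obtained by reducing $\KK_n$, and let $G=G(n,p,\ell)$ be its image. Let $f$ be the order of $\ell^n$ in $\F_p^\times$. We define the \emph{expected group} to be
\begin{itemize}
\item $\Sp_n(\ell^f)$, if $n$ is even;
\item $\SL_n(\ell^f)$, if $np$ and $f$ are odd;
\item $\SU_n(\ell^{f/2})\subset\SL_n(\ell^f)$, if $np$ is odd and $f$ is even;
\item $\Omega_n(\ell)$, if $p=2$ and $n\neq7$ is odd;
\item $G_2(\ell)$, if $p=2$ and $n=7$.
\end{itemize}

\begin{theor}\label{main}
Assume $\ell\nmid n$. Then $G$ is the expected group, acting on its natural module, unless we are in one of the following cases, where $q$ denotes a power of $p$.
\begin{itemize}
\item[(a)] $n=q$, and $n+1$ is a power of $\ell$. Then $G=E\rtimes\Z/(q+1)$, with $E$ extraspecial of order $pq^2$.
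\item[(b)] $n=(q-1)/2$, and $n+1$ is a power of $\ell$. Then $G=\SL_2(q)$ for $n$ even, and $G=\PSL_2(q)$ for $n$ odd.
\item[(c)] $p=2$, $n=q-1$, and $n+2$ is a power of $\ell$. Then $G=\SL_2(q)$.
\item[(d)] $n=(q^m-q)/(q+1)>2$ with $m$ odd, and $n+1$ is a power of $\ell$. Then $G=\PSU_m(q)$.
\item[(e)] The triple $(n,p,\ell)$ and the group $G$ are as follows.
$$
\begin{array}{c|cccccc}
(n,p,\ell)&(3,3,5)&(3,7,5)&(4,3,7)&(4,5,7)&(6,5,7)&(7,2,11)\\ \hline
G&3.A_6&3.A_7&2.A_7&2.A_7&2.J_2&J_1
\end{array}
$$
\end{itemize}
\end{theor}

For $(2,2,3)$, $(3,7,2)$ and $(3,2,5)$ the group listed happens to be the expected one. In all other cases it is smaller. Every listed triple has $p\leq2n+1$ and $\ell\leq n+4$. Thus $G$ is the expected group for all $p$ when $\ell>n+4$, and for all $\ell\nmid n$ when $p>2n+1$.

The condition $\ell\nmid n$ is necessary, because $V$ is otherwise imprimitive. That case reduces to the previous one.

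\begin{theor}\label{imprim}
Let $n=Nm$, where $N>1$ is a power of $\ell$ and $\ell\nmid m$. If $m=1$ or $(m,p,\ell)$ is of type \textup{(a)}, then $G$ equals its inertia subgroup at $\infty$. Otherwise there is an exact sequence
$$1\to G(m,p,\ell)^s\to G\to\Z/N\to1,\qquad s=N/\gcd(N,|A|),$$
where $A$ is the subgroup of $\F_p^\times$ generated by $\ell^m$ and $(-1)^m$.
\end{theor}

We record two consequences. The first gives the exact range of validity of Gabber's theorem for $p$ odd and $\ell\geq5$. Let $\mathcal O$ be the ring of Witt vectors of $\F_{\ell^f}$.

\begin{cor}\label{adic}
Assume $p$ odd and $\ell\geq5$. The geometric monodromy group of $\KK_n$ is conjugate to a subgroup of $\Sp_n(\mathcal O)$, $\SL_n(\mathcal O)$ or $\SU_n(\mathcal O)$, according to the type of the expected group. It is the whole group if and only if $\ell\nmid n$ and $(n,p,\ell)$ is not listed in Theorem \ref{main}. In that case it is also the arithmetic monodromy group of the weight $0$ twist of $\KK_n$ over $\F_{p^2}$.
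\end{cor}

\begin{cor}\label{corJ}
The group $J_1$ is the Galois group of a geometrically connected \'etale cover of the affine line over $\F_2$. For $K$ of characteristic $2$ and $a\in K^\times$, the integer $2\,\Kl_7(a;K)-|K|^3$ is never divisible by $11$.
\end{cor}

The proof is organized as follows. In \S2 we extract two properties of $G$ from its ramification. It contains a unipotent element with a single Jordan block, and it has no noncyclic representation of degree less than $n$ in any characteristic other than $p$. The second property goes back to \cite[ch.~1]{GKM}, and is much used by Katz and Tiep \cite{KT1}. In \S3 we identify $G$ for all but two of the listed triples, by means of congruences with known covers and sheaves. In \S4 we examine the linear groups with the first property. As in \cite{KT1}, we compare element orders with minimal degrees; see Craven \cite{CRAVEN} for a more general classification. This step depends on the classification of finite simple groups and on published character tables.

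The main theorem is proved in \S5. For groups of Lie type in characteristic $\ell$ we follow \cite{PG} in using a theorem of Suprunenko. Group theory cannot separate $J_1$ from $G_2(11)$, since both contain the inertia groups. We separate them by applying the Lefschetz trace formula over $\F_2$ to a module of dimension $295$. Theorem \ref{imprim} and the corollaries are proved in \S6.

Two questions are left aside. We do not compute the $\ell$-adic group outside the range of Corollary \ref{adic}. Nor do we treat the Kloosterman sheaves attached to other reductive groups in \cite{HNY}, where one may hope to meet further sporadic groups.

\section{Preliminaries on Kloosterman sheaves}

We write $[a]$ for the translation $t\mapsto at$ of $\Gm$, $j$ for the inclusion $\Gm\subset\PP^1$, and $\Sw$ for the Swan conductor at $\infty$. We use the following facts from \cite[ch.~4, 7, 12]{GKM}. The representation $V$ has trivial determinant. It is tame and unipotent at $0$, and all its breaks at $\infty$ equal $1/n$, so that $\Sw(V)=1$. Its dual is $[(-1)^n]^*V$, and the pairing is alternating for $n$ even.

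We let $u\in G$ be a generator of an inertia group at $0$, $I\subset G$ an inertia group at $\infty$, and $P$ its Sylow $p$-subgroup. The $i$-th Frobenius twist of $V$ is denoted $V^{(i)}$.

\begin{lemma}\label{basic}
The group $I$ is irreducible on $V$, and $u$ has a single Jordan block. Moreover $V^{(i)}\simeq V$ if and only if $\ell^{ni}\equiv1\bmod p$, and $V^{(i)}\simeq V^*$ if and only if $\ell^{ni}\equiv(-1)^n\bmod p$. In particular $V$ is self-dual if and only if $np$ is even.
\end{lemma}
\begin{proof}
Each $I$-constituent of $V$ has a positive integer as Swan conductor, so there is only one. The space $V^u$ injects into $H^1_c(\Gm,V)$, which has dimension $\Sw(V)=1$.

Replacing $\psi$ by $\psi^c$ changes $\Kl_n(a;K)$ into $\Kl_n(c^na;K)$. An absolutely irreducible representation is determined by its traces, so $V^{(i)}\simeq[\ell^{ni}]^*V$. Finally, if $[a]^*V\simeq V$ with $a$ of order $d$, then $V$ descends through $t\mapsto t^d$. Hence $d$ divides $\Sw(V)$, and $a=1$.
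\end{proof}

\begin{lemma}\label{euler}
Let $W$ be a nontrivial irreducible representation of $G$ over an algebraically closed field of characteristic different from $p$. Then
\begin{equation}\label{ineq}
\dim W^u+\dim W^I\leq\Sw(W)\leq(\dim W-\dim W^P)/n,
\end{equation}
and the first inequality is an equality if and only if $H^*(\PP^1,j_*W)=0$. Consequently:
\begin{itemize}
\item[(i)] $G$ is generated by the conjugates of $u$;
\item[(ii)] any representation of $G$ of degree less than $n$, in characteristic different from $p$, has cyclic image.
\end{itemize}
\end{lemma}
\begin{proof}
The Euler characteristic of $j_*W$ is $\dim W^u+\dim W^I-\Sw(W)$, and $H^0=H^2=0$. The ramification groups of upper index greater than $1/n$ are trivial in $G$, which gives the second inequality, for any representation. By \eqref{ineq}, $u$ cannot act trivially on $W$, whence (i). In (ii) the Swan conductor is an integer less than $1$. So the representation is tame, and tame covers of $\Gm$ are cyclic.
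\end{proof}

\begin{lemma}\label{local}
Write $n=n_0p^a$ with $p\nmid n_0$.
\begin{itemize}
\item[(i)] The restriction of $V$ to $I$ is induced from a primitive representation $U$ of the subgroup of index $n_0$, and $U$ is irreducible under $P$.
\item[(ii)] Assume $p\nmid n$. Every totally wild representation of the inertia group at $\infty$ over $\overline{\F}_\ell$, of degree $n$, Swan conductor $1$ and determinant $1$, is a translate of $V$. We have $|P|=|\F_p(\mu_n)|$. If also $\ell\nmid n$, then $G$ is perfect.
\end{itemize}
\end{lemma}
\begin{proof}
As $I/P$ is cyclic of order prime to $p$, Clifford theory provides $U$, irreducible under $P$ and with $\Sw(U)=1$. Suppose that $U$ is induced from a representation $U'$ of a proper subgroup, necessarily of $p$-power index. Then $\Sw(U)=\Sw(U')+\dim U'\cdot\Sw(\mathrm{Ind}\,1)$. Both terms are positive, the first because $U^P=0$. This contradiction proves (i).

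If $p\nmid n$, the same argument shows that a representation as in (ii) is induced from a character of Swan conductor $1$. This character is the product of an Artin--Schreier character $\psi(bt^{1/n})$ and a tame character. Translations are transitive on the values of $b$. The determinant forces the tame character to be trivial for $n$ odd and quadratic for $n$ even. This gives the uniqueness and the order of $P$. If $\ell\nmid n$, it also shows that $\ell\nmid|I|$. An abelian quotient of $G$ is an $\ell$-group by Lemma \ref{euler}(i). It thus corresponds to a Kummer cover, which is totally ramified at $\infty$, so it is trivial.
\end{proof}

When $\dim U=p$, primitivity means that the projective image of $U$ is $(\Z/p)^2\rtimes C$, with $C$ an irreducible cyclic subgroup of $\SL_2(p)$. We shall use two instances of this. For $(n,p)=(6,2)$ the group $I/P$ has an element of order $9$. For $(n,p)=(3,3)$ the projective image of $I$ is $3^2{:}4$.

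\begin{lemma}\label{perm}
Assume that $\ell\nmid n$ and that $n+2$ is a power of $\ell$. If $G$ has a permutation module over $\overline{\F}_\ell$ with composition factors $1,V,1$, then $(n,p,\ell)$ is of type \textup{(c)}.
\end{lemma}
\begin{proof}
Since $V^P=0$, the group $P$ has two orbits. Their lengths are powers of $p$ with sum prime to $p$, so $n+2=q+1$ with $q$ a power of $p$. As $\ell\nmid n$, the prime $\ell$ is odd, and $p=2$.
\end{proof}

\section{The exceptional congruences}

We begin with a form of Katz's rigidity argument in characteristic $\ell$.

\begin{prop}\label{rigid}
Assume $p\nmid n$, and let $H\subset\SL_n(\overline{\F}_\ell)$ be finite, perfect and irreducible. Suppose that $H/Z(H)$ is the group of a connected \'etale Galois cover of $\Gm\otimes\overline{\F}_p$ whose inertia group at $0$ is an $\ell$-group, and which is wild at $\infty$ with breaks at most $1/n$. Then $G$ is conjugate to $H$.
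\end{prop}
\begin{proof}
Since $\pi$ has cohomological dimension $1$, the cover lifts to a morphism $\pi\to H$. The order of $Z(H)$ divides $n$, so the lift is tame at $0$ and its breaks are at most $1/n$. Twisting by a Kummer character with values in $Z(H)$ makes it unipotent at $0$. It is onto because $H$ is perfect.

The resulting representation $W$ has $1\leq\Sw(W)\leq n\cdot\frac1n$, so it is totally wild of Swan conductor $1$. By Lemma \ref{local}(ii) we may assume, after a translation, that $V$ and $W$ are isomorphic at $\infty$. Then $M=\Hom(V,W)$ has one invariant at $\infty$, and $n$ invariants at $0$ since $u$ is a single block. Also $\Sw(M)\leq(n^2-1)/n$, that is $\Sw(M)\leq n-1$. Thus $j_*M$ has positive Euler characteristic. So $M$ has nonzero invariants or coinvariants, and $V\simeq W$.
\end{proof}

\begin{prop}\label{covers}
Theorem \ref{main} holds in cases \textup{(b)} and \textup{(c)}, and for the triples $(4,3,7)$, $(4,5,7)$ and $(3,7,5)$.
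\end{prop}
\begin{proof}
For (b) and (c) we use the cover $\PP^1\to\PP^1/\PSL_2(q)$, as Gross does in \cite{GROSS}. Let $d=\gcd(2,q-1)$. There are two branch points. One has cyclic inertia of order $(q+1)/d$, a power of $\ell$. The other has a Borel subgroup as inertia group, with lower break $1$ and upper break $d/(q-1)=1/n$. We apply Proposition \ref{rigid} to the image of $\SL_2(q)$ in an irreducible representation of degree $(q-1)/d$.

For the three triples we use, respectively, the following covers of degree $7$, of the kind studied by Abhyankar \cite{ABH}:
$$t^{-1}=x^6(x-1),\qquad t^{-1}=x^5(x-1)^2,\qquad t=x^5(x^2-1).$$
Differentiating in characteristic $3$, $5$, $7$ shows that they are \'etale over $\Gm$. Inertia at $0$ is generated by a $7$-cycle, a $7$-cycle and a $5$-cycle. The covering curves have Euler characteristics $-1,-1,-2$, so the permutation representations have Swan conductors $1,1,2$. The orbits of wild inertia have lengths $(3,3,1)$, $(5,1,1)$ and $(7)$, so the wild parts have dimensions $4,4,6$. Each has a single break: the first two are irreducible, and in the third case wild inertia has order $7$. The breaks are therefore $1/4,1/4,1/3$.

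Each Galois group is transitive, of order divisible by $9$ in the first case and by $5$ in the others. Hence it contains $A_7$. The sign character is unramified at $0$ and tame at $\infty$, so it is trivial. We apply Proposition \ref{rigid} to $2.A_7\subset\Sp_4(7)$ and $3.A_7\subset\SU_3(5)$.
\end{proof}

Consider now the Kloosterman sheaves formed with $n$ multiplicative characters \cite[4.1]{GKM}. If these characters have $\ell$-power order, the trace function is congruent to that of $\KK_n$, so the reduction is again $V$. Combined with \cite[\S\S9.2--9.3 and 8.9.1]{ESDE}, this gives two isomorphisms, up to translation, for every power $N>1$ of $\ell$.
\begin{itemize}
\item[(C1)] The pullback of $V_{N-1}$ by $t\mapsto t^N$ is the reduction of the Airy sheaf $\mathcal A_N$, whose trace function is $t\mapsto-\sum_x\psi(\mathrm{Tr}(x^N+tx))$.
\item[(C2)] The direct image of $V_m$ by $t\mapsto t^N$ is $V_{Nm}$. Here $V_1$ is the Artin--Schreier character.
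\end{itemize}

\begin{prop}\label{airy}
Theorem \ref{main} holds in cases \textup{(a)} and \textup{(d)}, and for $(6,5,7)$.
\end{prop}
\begin{proof}
Let $N=n+1$. In these cases the geometric monodromy group of $\mathcal A_N$ in characteristic $0$ is finite and known; see \cite[Theorem 10.2.6]{KT2}, and also \cite{KATZ18,KR}. It is extraspecial of order $pq^2$ for $N=q+1$ (Pink and Sawin). It is $\PSU_m(q)$ for $N=(q^m+1)/(q+1)>3$, and $2.J_2$ for $N=7$ and $p=5$.

These groups have no nontrivial normal $\ell$-subgroup. By (C1) each is therefore a normal subgroup $L$ of $G$, with $G=L\langle u\rangle$. Since $u$ has order $N$, this settles (a). In the other cases $L$ is irreducible, because $G/L$ is cyclic of order prime to $n$. Moreover $\ell\nmid|\Out(L)|$; in case (d) this holds because $\ell$ is a primitive prime divisor of $q^{2m}-1$ with respect to $p$, by Zsigmondy's theorem. Hence $u\in L$.
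\end{proof}

\section{Group-theoretic technicalities}

In this section $V$ is any vector space over $\overline{\F}_\ell$ of dimension $n\geq2$ prime to $\ell$. We let $G\subset\SL(V)$ be any finite irreducible group generated by the conjugates of a unipotent element $u$ with a single Jordan block. The order $|u|$ is the least power of $\ell$ greater than $n$, and it is also the order of $u$ modulo scalars.

\begin{lemma}\label{clifford}
If $G$ permutes the factors of a nontrivial tensor decomposition of $V$, then $n=8$, $\ell=3$ and $G$ is not perfect. Otherwise one of the following holds.
\begin{itemize}
\item[(i)] We have $n=r^a=|u|-1$ with $r$ prime, and there is a morphism $G\to\Sp_{2a}(r)$ whose kernel is an $r$-group.
\item[(ii)] $G$ has an irreducible quasisimple normal subgroup $L$. With $S=L/Z(L)$ we have $G/Z(G)\subset\Aut(S)$, and $G=L$ if $u$ induces an inner automorphism.
\end{itemize}
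\end{lemma}
\begin{proof}
A tensor product of two unipotent matrices of size at least $2$ has at least two Jordan blocks. So if $G$ permutes $t\geq2$ tensor factors, then $u$ permutes them transitively. Thus $t$ is a power of $\ell$ and $n=d^t$. Now $u^t$ is a tensor product of unipotent matrices of size $d$, so
$$d^t<|u|\leq t\ell(d-1)\leq t^2(d-1).$$
The only solution is $d=2$, $t=3$. Then $G$ acts transitively on three points and is not perfect.

Assume that there is no such decomposition. The blocks of a system of imprimitivity are permuted transitively by $u$. Their number is then a power of $\ell$ dividing $n$, so $V$ is primitive. By Clifford theory every noncentral normal subgroup is irreducible, and $G$ has at most one component. If it has one, we get (ii).

If not, it has a minimal noncentral normal subgroup $R$ which is an $r$-group, with $r\neq\ell$. Then $R/Z(R)$ is a symplectic space over $\F_r$ of order $n^2=r^{2a}$, on which $G$ acts with kernel $RZ(G)$. An $\ell$-element of $\Sp_{2a}(r)$ has order dividing $r^t\pm1$ for some $t\leq a$. This gives (i).
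\end{proof}

We write $x_\ell$ for the $\ell$-part of an integer $x$.

\begin{lemma}\label{orders}
Let $q=r^e$ with $r\neq\ell$ prime. Let $S$ be $\PSU_m(q)$ with $m\geq3$, or $\PSp_{2m}(q)$ with $q$ odd or $m=1$. Let $x\in\Aut(S)$ be an $\ell$-element whose order does not divide $2e$.
\begin{itemize}
\item[(i)] If $\ell$ is odd, then for some $t\leq m$ the order of $x$ divides $q^t-(-1)^t$ in the unitary case, and $q^t\pm1$ in the symplectic case.
\item[(ii)] If $\ell=2$ and $m\geq2$, then for some $t\leq m$ it divides $q^{2t}-1$ in the unitary case, and $q^t-1$ in the symplectic case.
\end{itemize}
\end{lemma}
\begin{proof}
Lift $x$ to a semilinear $\ell$-element acting on the natural module over $\F_Q$, where $Q=q^2$ or $q$. We can take it of multiplier $1$ when $\ell$ is odd. Let $\ell^k$ be the order of its field automorphism, and write $Q=Q_0^{\ell^k}$. Then $y=x^{\ell^k}\neq1$ is linear and semisimple, with characteristic polynomial over $\F_{Q_0}$. Let $\alpha$ be an eigenvalue of $y$ of order $|y|$. If $|y|$ divides $b-1$, then $\ell^k|y|$ divides $b^{\ell^k}-1$. So it is enough to find the corresponding divisibility for the order of $\alpha$.

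In the unitary case $\alpha$ has degree at most $m$ over $\F_{Q_0}$, which gives (ii). For $\ell$ odd, write $Q_0=q_0^2$. The eigenvalues are stable under the powers $-q$ and $q_0^2$, hence under the power $-q_0$. This gives (i).

In the symplectic case let $t$ be the degree of $\alpha$ over $\F_{Q_0}$, and $\mu\in\F_{Q_0}$ the multiplier of $y$. We may assume $t>m$. The eigenvalue $\mu/\alpha$ is then conjugate to $\alpha$ and distinct from it, so $t$ is even and $\alpha^{Q_0^{t/2}+1}=\mu$. For $\ell$ odd this gives (i). For $\ell=2$, $t$ is a power of $2$ with $t\geq4$. The exponent is then twice an odd number, so $\alpha^2\in\F_{Q_0}$, which is absurd.
\end{proof}

We say that $S$ is \emph{of Lie type in characteristic $\ell$} if it is the central quotient of $\mathbf G^F$, with $\mathbf G$ simple and simply connected in characteristic $\ell$. So we do not count $\Sp_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$ for $\ell=2$, nor ${}^2G_2(3)'$ for $\ell=3$.

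\begin{prop}\label{cross}
In case \textup{(ii)} of Lemma \ref{clifford}, assume that $S$ is not of Lie type in characteristic $\ell$, and that $V$ is symplectic if $n$ is even. Then one of the following holds.
\begin{itemize}
\item[(i)] $|u|=n+2$, and $G$ has a permutation module with composition factors $1,V,1$.
\item[(ii)] $n\geq15$, $G=L$, and one of the following holds for some prime power $q$:
\begin{itemize}
\item $S=\PSp_{2m}(q)$, $q$ is odd, $m\geq1$, and $|u|=n+1=(q^m+1)/2$;
\item $S=\PSU_m(q)$, $m$ is odd, and $|u|=n+1=(q^m+1)/(q+1)$;
\item $S=\SL_2(q)$, $q$ is even, $|u|=q+1$ and $n\in\{q-1,q\}$.
\end{itemize}
\item[(iii)] $(n,\ell,L)$ appears in the table below, whose last column is used in \S5.
\end{itemize}
$$
\begin{array}{c|c|l|c}
n&\ell&L&p\\ \hline
2&3&2.A_5&2,5\\
3&2,5&3.A_6&3\\
3&5&3.A_7&3,7\\
4&5&2.A_6&2,3\\
4&7&2.A_7&3,5\\
6&7&2.J_2&3,5\\
7&3&\SL_2(8),\ A_9,\ \Sp_6(2)&2\\
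7&11&J_1&2\\ \hline
6&7&\SL_2(13),\ \SU_3(3)&13,3\\
8&3&\SL_2(17)&17\\
10&11&\SU_5(2)&2\\
12&13&\SL_2(25),\ \Sp_4(5),\ \SU_3(4),\ 2.G_2(4)&5,2
\end{array}
$$
\end{prop}
\begin{proof}
The irreducible representations of quasisimple groups of degree at most $250$, in nondefining characteristic, are listed with their indicators in \cite{HM}; see also \cite{MODAT}. For $n\leq12$ we keep those for which $\ell\nmid n$, the indicator is $-$ if $n$ is even, and $\Aut(S)$ has an $\ell$-element of order greater than $n$ (see \cite{ATLAS}). This leaves the table, together with $A_7$ for $\ell=7$, $A_{11}$ and $M_{11}$ for $\ell=11$, and $A_{13}$ and $\PSL_3(3)$ for $\ell=13$. These five have $n=\ell-2$ and satisfy (i). From now on $n\geq13$, so $|u|\geq16$.

\emph{Alternating groups.} If $S=A_m$ then $n<|u|\leq m$ and $m\geq16$. So $V$ is the nontrivial composition factor of the natural permutation module \cite[\S5.3]{KL}. Its dimension is $m-2$ if $\ell\mid m$, and $m-1$ otherwise. This forces $|u|=m=n+2$. Then $\ell$ is odd, $G=L$, and (i) holds.

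\emph{Sporadic and small groups.} Here we treat the sporadic groups, the groups $\PSL_2(q)$ with $q\leq9$, and, in the notation of \cite{ATLAS},
\begin{gather*}
L_3(4),\ L_4(2),\ L_4(3),\ U_3(3),\ U_4(2),\ U_4(3),\ S_4(4),\ S_6(2),\ O_7(3),\ O_8^\pm(2),\\
G_2(3),\ G_2(4),\ Sz(8),\ Sz(32),\ {}^3D_4(2),\ {}^2F_4(2)',\ F_4(2).
\end{gather*}
For all of them $|u|\leq71$, so the same tables apply. The conditions $13\leq n<|u|$ and $\ell\nmid n$ leave $(L,n,\ell)=(M_{23},21,23)$, $(3.J_3,18,19)$ and $(2.Ru,28,29)$. The first satisfies (i), and the other two are not self-dual.

Now let $S$ be any other group of Lie type, over $\F_q$ with $q=r^e$ and $r\neq\ell$. We use the lower bounds for $n$ of Landazuri--Seitz and Seitz--Zalesskii \cite{LS,SZ}. They imply $n\geq2e$, so Lemma \ref{orders} applies to $u$.

\emph{$S=\PSp_{2m}(q)$ with $q$ odd.} Here $n\geq(q^m-1)/2$. If $\ell$ is odd, $|u|$ divides some $(q^t\pm1)/2$ with $t\leq m$, so $|u|=n+1=(q^m+1)/2$. If $\ell=2$ and $m\geq2$, then $|u|\leq m(q+1)\leq\max(13,(q^m-1)/2)$, which is impossible. If $\ell=2$ and $m=1$, a nontrivial irreducible module of odd degree exists only for $q\equiv3\bmod4$. There are then two, of degree $(q-1)/2$, interchanged by $\PGL_2(q)$. As $e$ is odd, $u$ is inner, and $|u|=(q+1)/2$.

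\emph{$S=\SL_2(q)$ with $q$ even.} Here $n\geq q-1$, and so $|u|=q+1$.

\emph{$S=\PSU_m(q)$.} Here $n\geq b=\lfloor(q^m-1)/(q+1)\rfloor$. If $\ell=2$, then $|u|\leq t_2(q^2-1)_2\leq b$ for some $t\leq m$. If $\ell$ is odd and divides $q+1$, then $|u|\leq m(q+1)\leq\max(15,b)$. Both are impossible. So $|u|$ divides some $(q^t-(-1)^t)/(q+1)$ with $t\leq m$. This forces $t=m$ odd and $|u|=n+1=(q^m+1)/(q+1)$.

\emph{$S=\PSL_m(q)$ with $m\geq3$.} Let $D=(q^m-1)/(q-1)$. Elements of $\Aut(S)$ have order at most $D$ \cite[Theorem 2.16]{GMPS}, so $n<D$. By \cite{GT}, $V$ is then the nontrivial composition factor of the permutation module on the $D$ points. Its dimension is $D-2$ if $\ell\mid D$, and $D-1$ otherwise. Hence $|u|=D=n+2$, and $\ell$ is odd.

In these four cases, if $\ell$ is odd, Zsigmondy's theorem shows that $r$ has order $em$ or $2em$ modulo $\ell$ (with $m=1$ for $\SL_2(q)$). Thus $\ell>em$ and $\ell\nmid|\Out(S)|$. So $G=L$, and (i) or (ii) holds.

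\emph{Other classical groups.} If $m$ is the rank of the algebraic group, then $|u|\leq q^{m+1}/(q-1)$ by \cite[Theorem 2.16]{GMPS}. This is less than the lower bound for $n$. Indeed that bound is $(q^m-1)(q^m-q)/(2q+2)$ for $\Sp_{2m}(q)$ with $q$ even. It is at least $q^{m-1}(q^{m-1}-1)$ in type $B_m$, and at least $(q^{m-1}+1)(q^{m-2}-1)$ in types $D_m$ and ${}^2D_m$.

\emph{Exceptional groups.} We have $n\geq q^c(q^2-1)$, with $c=1,3,6,9,15,27$ in types $G_2$, ${}^3D_4$, $F_4$, $E_6$ or ${}^2E_6$, $E_7$, $E_8$. In types ${}^2B_2$, ${}^2G_2$, ${}^2F_4$ the bounds are $(q-1)\sqrt{q/2}$, $q(q-1)$ and $q^4(q-1)\sqrt{q/2}$.

On the other side, $|u|$ is at most the order of a semisimple $\ell$-element times the $\ell$-part of the order of the group of graph and field automorphisms. Semisimple elements have order at most $(q+1)^m$ in rank $m$, with $\sqrt q$ in place of $q$ for the Ree groups. They have order at most $q+\sqrt{2q}+1$ in type ${}^2B_2$, and at most $(q^3-1)(q+1)$ in type ${}^3D_4$. These estimates give $|u|\leq n$, except for ${}^3D_4(8)$ with $\ell=3$. There the semisimple $3$-elements have order at most $27$, so $|u|\leq243<n$.
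\end{proof}

\section{Proof of the main theorem}

We return to $G=G(n,p,\ell)$ with $\ell\nmid n$. By Lemmas \ref{basic} and \ref{euler}, the results of \S4 apply. In view of Propositions \ref{covers} and \ref{airy}, we assume that the triple is either not listed in Theorem \ref{main}, or equal to $(3,3,5)$ or $(7,2,11)$.

We first reduce to case (ii) of Lemma \ref{clifford}. If $G$ permutes the factors of a tensor decomposition, then $n=8$, $\ell=3$, and $p=2$ by Lemma \ref{local}(ii). This is type (a). In case (i) with $r=p$ we have type (a) again. In case (i) with $r\neq p$ the group $G$ is perfect, and Lemma \ref{euler}(ii) gives $r^a\leq2a$. As $\Sp_2(2)$ is solvable, we get $n=4$ and $\ell=5$. Then $p$ divides $|\Sp_4(2)|$, so $p=3$, which is type (b). Thus $G$ has an irreducible quasisimple normal subgroup $L$.

By Lemma \ref{euler}(i), $G$ has no nontrivial linear character over $\overline{\F}_\ell$. Hence $V$ is self-dual under $L$ if and only if it is self-dual under $G$, that is, if and only if $np$ is even.

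\begin{prop}\label{defining}
If $S$ is of Lie type in characteristic $\ell$, then $G$ is the expected group.
\end{prop}
\begin{proof}
As $Z(L)$ has order prime to $\ell$, $L$ is a quotient of $\mathbf G^F$. By Steinberg's theorem \cite{STEIN}, $V$ is uniquely a tensor product of distinct Frobenius twists of nontrivial restricted simple modules. For $B_2$ and $F_4$ in characteristic $2$, and $G_2$ in characteristic $3$, we use his finer decomposition relative to the special isogeny. By uniqueness $G$ permutes these factors, so there is only one. It follows that $u$ acts on $L$ as an inner-diagonal automorphism times a diagram automorphism fixing the highest weight.

If the diagram automorphism has order $2$, then $\ell=2$, so $np$ is odd. But an invariant highest weight gives a self-dual module, a contradiction. If it has order $3$, then $\ell=3$ and $\mathbf G$ has type $D_4$. Then $|u|\leq27$, whereas a triality-invariant module has $n\geq28$ \cite{LUEBECK}. So it is trivial. The group of outer diagonal automorphisms has order prime to $\ell$, hence $u$ is inner and $G=L$.

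Suprunenko \cite[Theorem 1.9]{SUP} lists the simple modules of simple algebraic groups on which a unipotent element has a single Jordan block. Up to twisting, they are the restricted modules for $A_1$, the natural modules in types $A$, $B$, $C$, and the smallest module for $G_2$. In type $A_1$, Lemma \ref{euler}(ii) applied to the adjoint representation gives $n\leq3$. As $\ell\nmid n$, it follows that $G$ is one of
$$\SL_n(\ell^e),\quad\SU_n(\ell^e),\quad\Sp_n(\ell^e),\quad\Omega_n(\ell^e)\ (n\text{ odd}),\quad G_2(\ell^e),\quad{}^2G_2(3^e)\ (e\geq3),$$
acting on its natural module.

The least $i>0$ with $V^{(i)}\simeq V$ is $2e$ for $\SU_n(\ell^e)$ with $n\geq3$, and $e$ for the other groups. By Lemma \ref{basic} it equals $f$. If $n$ is even, $V$ is symplectic and $G=\Sp_n(\ell^f)$. If $np$ is odd, $V$ is not self-dual, so $G$ is linear or unitary. It is unitary exactly when some $V^{(i)}$ is dual to $V$, that is, when $f$ is even.

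If $p=2$ and $n$ is odd, $V$ is self-dual and $f=1$, so $G$ is $\Omega_n(\ell)$ or $G_2(\ell)$. For $n=7$, Katz's theorem provides a nonzero invariant in $\Lambda^3\KK_7$, hence in $\Lambda^3V$. This excludes $\Omega_7(\ell)$.
\end{proof}

Assume next that $S$ is not of Lie type in characteristic $\ell$, and apply Proposition \ref{cross}. Case (i) gives type (c), by Lemma \ref{perm}.

In case (ii), suppose that $q$ is not a power of $p$. Lemma \ref{euler}(ii), applied to the adjoint representation of $S$, gives $n\leq2m^2+m$, $n\leq m^2-1$ or $n\leq3$ respectively. As $n\geq15$, this leaves only $S=\SU_7(2)$ with $n=42$, which is excluded by its module of dimension $7$. So $q$ is a power of $p$, and the triple is of one of the types (a)--(d).

In case (iii) we claim that $p$ is as in the last column of the table. Note that $p$ divides $|S|$ and differs from $\ell$. In the last four rows $G=L$, and $G$ has a nontrivial module of degree less than $n$ in its defining characteristic. That characteristic must then be $p$, by Lemma \ref{euler}(ii). For $n=7$ the module is self-dual, so $p=2$. For $n=3$ it is not, so $p$ is odd, and $p=5$ would require $|P|=25$. For $2.A_7$, $p=2$ would make $P$ irreducible of degree $4$, which is impossible in a generalized quaternion group. For $2.J_2$, $p=2$ would require an element of order $9$, and there is none. This proves the claim.

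All the triples in the table are listed in Theorem \ref{main}. So the theorem is proved, except that we know only that
$$G(3,3,5)\in\{\SU_3(5),\ 3.A_7,\ 3.A_6\},\qquad G(7,2,11)\in\{G_2(11),\ J_1\}.$$

\begin{prop}
$G(3,3,5)=3.A_6$.
\end{prop}
\begin{proof}
The projective image of $I$ is $3^2{:}4$. It has $8$, $9$ and $18$ elements of orders $3$, $2$ and $4$. Their traces on $V$ are $0$, $-1$ and $1$, up to cube roots of unity. It has a single positive break $b$, because $3^2$ is a minimal normal subgroup. Since $8b=\Sw(\End V)$ is an integer at most $8/3$, we have $b\leq1/4$.

If $G=3.A_7$, let $W$ be the complex representation of degree $6$ of $A_7$. Then $\dim W^P=2$, so $\Sw(W)\leq1$, while $\dim W^u=2$. This contradicts \eqref{ineq}.

If $G=\SU_3(5)$, let $W$ be the simple module of highest weight $(2,2)$. It has dimension $19$, and its character is the difference of the Weyl characters of degrees $27$ and $8$ \cite{LUEBECK}. At an element of trace $z$ its Brauer character is thus $|z|^4-z^3-\bar z^3-|z|^2+1$. The values on the three kinds of elements above are $1,3,-1$. Hence $\dim W^P=3$, $\Sw(W)\leq4$, and $\dim W^I=(19+8+27-18)/36=1$. As $u$ has order $5$, $\dim W^u\geq4$. This again contradicts \eqref{ineq}.
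\end{proof}

For the last triple we use the sheaf over $\F_2$. The reduction of the Tate twist $\KK_7(3)$ is a representation of $\pi_1(\Gm\otimes\F_2)$ in $\mathrm{SO}_7(11)$, whose image normalizes $G$. Both $G_2(11)$ and $J_1$ are irreducible and have no outer automorphisms. Hence this image is $G$ itself.

\begin{prop}\label{janko}
$G(7,2,11)=J_1$.
\end{prop}
\begin{proof}
Suppose that $G=G_2(11)$. We construct a simple module $W$ for which the first inequality in \eqref{ineq} is an equality, and then contradict the trace formula.

\emph{The module.} Let $\Delta(a,b)$ denote the Weyl modules for $G_2$ in characteristic $11$, with $V=\Delta(1,0)$ and $\g=\Delta(0,1)$. Set $\Delta_1=\Delta(3,1)$ and $\Delta_2=\Delta(2,2)$, of dimensions $448$ and $729$. Their Jantzen sums \cite[II.8.19]{JAN} are $\mathrm{ch}\,\g$ and $\mathrm{ch}\,\Delta_1-\mathrm{ch}\,\g$. This gives exact sequences
\begin{equation}\label{weyl}
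0\to\g\to\Delta_1\to M\to0,\qquad0\to M\to\Delta_2\to W\to0,
\end{equation}
where $M$ and $W$ are simple of dimensions $434$ and $295$. The module $W$ is restricted, so it remains simple under $G$.

The Weyl modules $\Delta(3,0)$ and $\Delta(1,2)$ are simple. Their weights lie on the two walls separating the alcoves of $(0,1)$, $(3,1)$ and $(2,2)$. Translating them off these walls \cite[II.7.19]{JAN} gives
\begin{equation}\label{tilt}
0\to\Delta_1\to T_1\to\g\to0,\qquad0\to\Delta_2\to T_2\to\Delta_1\to0.
\end{equation}

We claim that $T_1$ and $T_2$ are free over $\langle u\rangle$. They are summands of tensor products with $\Delta(3,0)$ and $\Delta(1,2)$, so it is enough to treat these two. The element $u$ lies in a principal $\SL_2$ \cite{TEST}, for which $V=\Sym^6$ and $\g=\Sym^2\oplus\Sym^{10}$. Being simple Weyl modules, $\Delta(3,0)$ and $\Delta(1,2)$ are summands of tensor powers of $V$. So they restrict to tilting modules with even weights. Such a module is a sum of modules $\Sym^{2i}$ with $i\leq4$, and of modules which are free over $\langle u\rangle$ and whose characters vanish at a primitive $11$th root of unity. The characters of the five $\Sym^{2i}$ at that root are linearly independent over $\Q$. Those of $\Delta(3,0)$ and $\Delta(1,2)$ vanish there by Weyl's formula. The claim follows.

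\emph{Characters.} For $g\in G$ let $x$ and $x'$ be the traces of $g$ and $g^2$ on $V$. The trace on $\g$ is $y=(x^2-x')/2-x$. Put $s=x-1$ and $v=y-x+2$. Weyl's formula gives
$$\mathrm{ch}\,\Delta_1=x'(xy-x^2+y+1),\qquad
\mathrm{ch}\,\Delta_2=\prod_{\alpha>0}(1+e^\alpha+e^{-\alpha})=(s^2-v)(v^2+3sv-s^3),$$
and $\mathrm{ch}\,W=\mathrm{ch}\,\Delta_2-\mathrm{ch}\,\Delta_1+y$.

Let $\varphi_0,\varphi_1,\varphi_\infty\in G$ be geometric Frobenius elements at the three points of $\PP^1(\F_2)$. We have $\Kl_7(1;\F_2)=-1$. The two nontrivial Gauss sums over $\F_4$ equal $2$, so $\Kl_7(1;\F_4)=(2\cdot2^7-1)/3=85$. Thus $\varphi_1$ has $x=-1/8$ and $x'=85/64$.

Since $\varphi_0^{-1}u\varphi_0=u^2$, the eigenvalues of $\varphi_0$ on $V$ form a progression of ratio $2$. As $\varphi_0\in\mathrm{SO}_7$, they are the $2^i$ with $|i|\leq3$.

At infinity $I=2^3{:}7$, and $V$ is the orthogonal sum of the seven eigenlines of $P$. Any element of $\varphi_\infty I$ conjugates the $7$-cycle on these lines to its square or its fourth power. So it permutes the lines with cycle type $(1,3,3)$, and acts by $\pm1$ on the fixed one. It therefore has $x=\pm1$ and $x'=1$.

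We obtain the following values. The first two columns are Brauer characters, and the others lie in $\F_{11}$.
$$
\begin{array}{c|cc|cccc}
&\text{order }2&\text{order }7&\varphi_0&\varphi_1&\multicolumn{2}{c}{\varphi_\infty I}\\ \hline
x&-1&0&9&4&1&-1\\
x'&7&0&3&7&1&1\\
y&-2&0&8&6&-1&1\\
\Delta_1&0&0&0&6&-2&0\\
\Delta_2&9&1&9&4&0&0\\
W&7&1&6&4&1&1
\end{array}
$$

\emph{The point $\infty$.} We get $\dim W^P=(295+49)/8=43$ and $\Sw(W)=(295-43)/7=36$. Also $\dim W^I=(295+49+48)/56=7$. Averaging over $\varphi_\infty I$ gives $\tr(\varphi_\infty|W^I)=1$.

\emph{The point $0$.} The indecomposable modules for $\langle u,\varphi_0\rangle=11{:}10$ are uniserial of length $d\leq11$. The eigenvalues of $\varphi_0$ on such a module are $c,2c,\dots,2^{d-1}c$, starting from the socle. For $d=11$ the Tate groups $\hat H^i=\hat H^i(\langle u\rangle,-)$ vanish. For $d<11$ they are lines, on which $\varphi_0$ acts by $2^ic$ in degree $2i$ and by $2^{i+d}c$ in degree $2i+1$.

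The module $\g$ has one nonfree summand, of length $3$, and the eigenvalues of $\varphi_0$ on $\g$ show that it has $c=2^{-1}$. So $\varphi_0$ acts on $\hat H^i(\g)$ by $2^{h_i}$, where $h_{2i}=i-1$ and $h_{2i+1}=i+2$, exponents being read modulo $10$. By \eqref{tilt}, the exponents on $\hat H^i(\Delta_1)$ and $\hat H^i(\Delta_2)$ are $h_{i-1}$ and $h_{i-2}$.

Now $h_i-h_{i-1}\in\{3,-2\}$ and $h_{i+1}-h_{i-2}\in\{4,-1\}$. Hence the first injection in \eqref{weyl} induces zero on Tate cohomology, and $\hat H^i(M)$ has exponents $h_{i-1},h_{i+1}$. The second injection then induces zero as well, and $\hat H^i(W)$ has exponents $h_{i-2},h_i,h_{i+2}$. These are $-2,-1,0$ for $i=0$, and $1,2,3$ for $i=1$.

Thus $W$ has three nonfree summands. However the two lists are matched, their lengths lie between $1$ and $5$ and add up to $9$. Therefore
$$\dim W^u=3+(295-9)/11=29.$$
On a uniserial summand, the trace of $\varphi_0$ exceeds its trace on the socle by $2^dc-2c$, which is zero for $d=11$. So in $\F_{11}$
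$$\tr(\varphi_0|W^u)=6-(2+4+8)+2\left(\tfrac14+\tfrac12+1\right)=1.$$

\emph{Conclusion.} Since $29+7=36$, Lemma \ref{euler} gives $H^*(\PP^1,j_*W)=0$. The trace formula over $\F_2$ with coefficients in $\F_{11}$ \cite{SGA} then reads
$$0=\tr(\varphi_0|W^u)+\tr(\varphi_1|W)+\tr(\varphi_\infty|W^I)=1+4+1.$$
This is false in $\F_{11}$.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{The imprimitive case and the corollaries}

\begin{proof}[Proof of Theorem \ref{imprim}]
By (C2), $G$ maps onto $\Z/N$, and the kernel $G_1$ is the image of $\pi$ acting on $\bigoplus_{a\in\mu_N}[a]^*V_m$.

Suppose that $m=1$ or that $(m,p,\ell)$ is of type (a). Then $G$ has a normal Sylow $p$-subgroup $R$. The quotient $G/R$ corresponds to a Kummer cover, and $R$ to an \'etale $p$-cover of the affine line. Both are totally ramified at $\infty$, so $G=I$.

Otherwise $H=G(m,p,\ell)$ is quasisimple, with simple quotient $S$. Let $B$ be the group of those $a\in\mu_N$ for which $V_m$ and $[a]^*V_m$ define the same $S$-cover. By Goursat's lemma, the image of $G_1$ in $S^N$ is isomorphic to $S^{N/|B|}$.

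Each $a\in B$ defines an element of $\Out(S)$ of $\ell$-power order. Such an element sends the projective representation $V_m$ to a Frobenius twist of itself or of its dual. This is clear for the expected groups, among which $\Sp_4(2^f)$ and $G_2(3)$ do not occur. For the listed groups $\ell\nmid|\Out(S)|$, with two exceptions. One is $\SL_2(8)$ with $\ell=3$, which has a unique simple module of degree $7$. The other is $\PSL_2(q)$ with $q$ a Mersenne prime and $\ell=2$, where the outer automorphism gives the dual.

So $[a]^*V_m\simeq[a']^*V_m\otimes\chi$ for some $a'\in A$ and some character $\chi$. This character is unramified at $0$ and has break at most $1/m<1$ at $\infty$, so it is trivial. By the proof of Lemma \ref{basic}, $a=a'$. Conversely, for $a\in A$ the representations $V_m$ and $[a]^*V_m$ have the same kernel. Thus $B=A\cap\mu_N$, and $G_1$ is a subgroup of $H^s$ mapping onto $S^s$. Since $H$ is perfect, $G_1=H^s$.
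\end{proof}

\begin{proof}[Proof of Corollary \ref{adic}]
Let $\sigma$ be the automorphism $\zeta_p\mapsto\zeta_p^\ell$ of $\Z_\ell[\zeta_p]$. Consider the weight $0$ twist of $\KK_n$ over $\F_{p^2}$, which has trivial determinant. Its traces are fixed by $\sigma^f$, and its reduction is absolutely irreducible. So it is defined over $\mathcal O$ \cite{CARAYOL}. It preserves an alternating form if $n$ is even. It preserves a hermitian form relative to $\sigma^{f/2}$ if $n$ is odd and $f$ is even. The stable lattice is unique up to scaling, so these forms can be taken perfect. This gives the inclusions, for the arithmetic and the geometric group.

Vasiu \cite[Theorem 1.3]{VASIU} proved the following. For a simply connected semisimple group over the Witt vectors of a finite field with at least $5$ elements, no proper closed subgroup maps onto the points of the special fibre. So the geometric group is the whole group if and only if $G$ is the expected group. We conclude by Theorem \ref{main} and (C2).
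\end{proof}

\begin{proof}[Proof of Corollary \ref{corJ}]
By Proposition \ref{janko} and the paragraph before it, the reduction of $\KK_7(3)$ modulo $11$ has arithmetic and geometric monodromy group $J_1$ over $\F_2$. Its pullback by $t\mapsto t^{11}$ is unramified at $0$ and has the same groups.

The traces of $J_1$ on its module of dimension $7$ over $\F_{11}$ are as follows \cite{MODAT}.
$$
\begin{array}{c|cccccccc}
\text{order}&1,\,11&2,\,6&3&5&7&10&15&19\\ \hline
\text{trace}&7&10&1&3,\,7&0&5,\,9&5,\,8&2,\,4,\,7
\end{array}
$$
The value $6=1/2$ does not occur, so $\Kl_7(a;K)/|K|^3\not\equiv1/2\bmod11$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABH} S. S. Abhyankar, \emph{Galois theory on the line in nonzero characteristic}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{CARAYOL} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).
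\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem{CRAVEN} D. A. Craven, \emph{Groups with a $p$-element acting with a single non-trivial Jordan block on a simple module in characteristic $p$}, J. Group Theory 21 (2018).
\bibitem{SGA} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.
\bibitem{GROSS} B. H. Gross, \emph{Rigid local systems on $\Gm$ with finite monodromy}, Adv. Math. 224 (2010).
\bibitem{GMPS} S. Guest, J. Morris, C. E. Praeger, P. Spiga, \emph{On the maximum orders of elements of finite almost simple groups and primitive permutation groups}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{GT} R. M. Guralnick, P. H. Tiep, \emph{Low-dimensional representations of special linear groups in cross characteristics}, Proc. London Math. Soc. 78 (1999).
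\bibitem{HALL} C. Hall, \emph{Big symplectic or orthogonal monodromy modulo $\ell$}, Duke Math. J. 141 (2008).
\bibitem{HNY} J. Heinloth, B. C. Ng\^o, Z. Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. 177 (2013).
\bibitem{HM} G. Hiss, G. Malle, \emph{Low-dimensional representations of quasi-simple groups}, LMS J. Comput. Math. 4 (2001); corrigenda, ibid. 5 (2002).
\bibitem{MODAT} C. Jansen, K. Lux, R. Parker, R. Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.
\bibitem{JAN} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{GKM} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, 1988.
\bibitem{ESDE} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, 1990.
\bibitem{KATZ18} N. M. Katz, \emph{Rigid local systems on $\mathbb A^1$ with finite monodromy}, with an appendix by P. H. Tiep, Mathematika 64 (2018).
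\bibitem{KR} N. M. Katz, A. Rojas-Le\'on, \emph{A rigid local system with monodromy group $2.J_2$}, Finite Fields Appl. 57 (2019).
\bibitem{KT1} N. M. Katz, P. H. Tiep, \emph{Monodromy groups of Kloosterman and hypergeometric sheaves}, Geom. Funct. Anal. 31 (2021).
\bibitem{KT2} N. M. Katz, P. H. Tiep, \emph{Exponential sums, hypergeometric sheaves, and monodromy groups}, Ann. of Math. Studies 220, 2025.
\bibitem{KL} P. Kleidman, M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.
\bibitem{LS} V. Landazuri, G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974).
\bibitem{LARSEN} M. Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. 80 (1995).
\bibitem{LUEBECK} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. 4 (2001).
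\bibitem{NORI} M. V. Nori, \emph{On subgroups of $\mathrm{GL}_n(\F_p)$}, Invent. Math. 88 (1987).
\bibitem{PG} C. Perret-Gentil, \emph{Integral monodromy groups of Kloosterman sheaves}, Mathematika 64 (2018).
\bibitem{SZ} G. M. Seitz, A. E. Zalesskii, \emph{On the minimal degrees of projective representations of the finite Chevalley groups, II}, J. Algebra 158 (1993).
\bibitem{STEIN} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963).
\bibitem{SUP} I. D. Suprunenko, \emph{Irreducible representations of simple algebraic groups containing matrices with big Jordan blocks}, Proc. London Math. Soc. 71 (1995).
\bibitem{TEST} D. M. Testerman, \emph{$A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups}, J. Algebra 177 (1995).
\bibitem{VASIU} A. Vasiu, \emph{Surjectivity criteria for $p$-adic representations, Part I}, Manuscripta Math. 112 (2003).
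\end{thebibliography}

\end{document}
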